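\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ha}{\frac{1}{2}}
\newcommand{\se}{\frac{1}{16}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tf}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cont}{Cont}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\Large\bf Clifford algebras, $p$-adic vertex operator algebras and $p$-adic modular forms}
\end{center}
\begin{center}
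Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove two results on trace functions. (1) The character map of Franc and Mason, from the $p$-adic Heisenberg vertex operator algebra to Serre's ring of $p$-adic modular forms, is surjective for every prime $p$. For odd $p$ it is already surjective on integral elements. (2) Using the $\Z[\ha]$-forms that come from Clifford algebras, we study the same map for holomorphic framed vertex operator algebras at odd primes. For the moonshine vertex operator algebra we determine its image exactly. In particular, every $p$-adic cusp form is a trace function of the $p$-adic moonshine module.
\end{abstract}

\section{Introduction}

This paper concerns the trace functions of $p$-adic vertex operator algebras. We decide which $p$-adic modular forms occur as such functions, using the fermionic $\Z[\ha]$-forms of Dong, Lam and Ren \cite{DLR} in the free fermion and framed cases.

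Over $\C$ the question is well understood. The trace functions $Z_V(v)=\tr_Vo(v)q^{L(0)-c/24}$ of a holomorphic vertex operator algebra are sums of modular forms \cite{Z}. For the rank one Heisenberg vertex operator algebra $S$, the functions $\eta Z_S(v)$ are exactly the quasimodular forms \cite{DMN,MT}. Dong and Mason \cite{DM} showed that the moonshine vertex operator algebra $V^\natural$ produces exactly the sums of modular forms which have at most a simple pole at the cusp and have constant term zero.

Franc and Mason \cite{FM} introduced $p$-adic vertex operator algebras, the basic examples being $p$-adic completions of integral forms. They showed that $v\mapsto\eta Z_S(v)$ extends to a continuous map from the $p$-adic Heisenberg vertex operator algebra to Serre's ring $M_p$ of $p$-adic modular forms. They called it the character map, and found a nonclassical Eisenstein series in its image. Barake and Franc \cite{BF} found infinitely many nonclassical forms in the image. This left open the problem of determining the image, and in particular of deciding whether the character map is surjective. The image is dense by the results over $\C$, but density says little here. The vectors which produce the classical forms are defined through the change of coordinate $z=e^x-1$, and their denominators are unbounded.

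In the first part of the paper we solve this problem. Let $\K$ be the ring of elements of $M_p$ with coefficients in $\Z_p$, and let $\widehat S$ be the completion of the polynomial integral form of $S$. We prove that the image of $\widehat S$ is $\K$ if $p$ is odd, and that it lies between $2\K$ and $\K$ and differs from $\K$ if $p=2$ (Theorem \ref{heis}). So the character map is surjective for every $p$.

A parallel case is the twisted module of the Clifford algebra. Its trace functions include all products of partial Eisenstein series attached to \emph{disjoint} residue classes modulo powers of $p$. A class cannot be repeated, because the square of a fermionic mode is a scalar. A boson gives the same products, and it gives a $k$-fold repetition only with a factor $k!$. The main step is a straightening law which removes repetitions modulo $p$ (Theorem \ref{straight}). It implies that, for odd $p$, a single fermion produces all of $\K$ (Theorem \ref{ferm}).

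In the second part we take $p$ odd and apply this to the $\Z[\ha]$-forms of framed vertex operator algebras constructed in \cite{DLR}. Each nonzero word of the code $C$ contributes a whole ideal of $\K$ to the image. If $V$ is holomorphic of central charge $c$, we deduce that the image of $v\mapsto\eta^cZ_V(v)$ contains $\Delta^{c/8}\K$ and maps onto $\K/\Delta\K$ (Theorem \ref{framed}). For $V^\natural$ we obtain an integral $p$-adic form of the theorem of Dong and Mason: the only constraint on the trace functions is the one imposed by $V^\natural_1=0$ (Theorem \ref{moon}). The prime $2$ is not treated in this part.

Several ideas are borrowed. The use of Clifford algebras and their twisted modules to obtain and compute with $\Z[\ha]$-forms is from \cite{DLR}, which builds on \cite{DMZ,DGH,M,LY}. The partial Eisenstein series are values of an Eisenstein measure in the sense of Katz \cite{K1,K2}. The idea of recovering an elliptic curve from Eisenstein series appears in his work and in \cite{KM}. Lemma \ref{three} is a version of the classical quadratic relation among Eisenstein series of weight one (see \cite{BG}). The appearance of zeta values as normal ordering constants goes back to Bloch \cite{Bl}. For other work on integral forms and on vertex operator algebras in positive characteristic, see \cite{BR,C,DR,G,GL}.

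The plan is as follows. Section 2 collects the facts we need on trace functions and $p$-adic modular forms. Section 3 proves the straightening law. Sections 4 and 5 apply it to one fermion and to one boson. Section 6 treats framed vertex operator algebras, and Section 7 treats $V^\natural$.

Throughout, $p$ is a prime and $\D=\Z[\ha]$. Whenever a $\D$-form is completed, $p$ is odd.

\section{Basics}

Let $V=\bigoplus_{n\ge0}V_n$ be a vertex operator algebra over $\C$ of central charge $c$ with $V_0=\C\1$. Let $R$ be $\Z$ or $\D$. An $R$-form $V_R$ is a graded $R$-submodule which contains $\1$, is closed under all products $u_nv$, and has an $R$-basis that is a $\C$-basis of $V$. Its completion is
$$\widehat V=\varprojlim V_R/p^nV_R .$$
The Banach space $\widehat V[\frac1p]$ is a $p$-adic vertex algebra in the sense of \cite{FM}.

Put $o(v)=v_{n-1}$ for $v\in V_n$ and extend linearly. With $\eta=q^{1/24}\prod_{n\ge1}(1-q^n)$ and $\Delta=\eta^{24}$, set
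$$Z_V(v)=\tr_Vo(v)q^{L(0)-c/24},\qquad f_V(v)=\eta^cZ_V(v).$$
We use $f_V$ only when $c$ is an integer. Then $f_V(V_R)\subset R[[q]]$, so $f_V$ extends to a $\Z_p$-linear map $\widehat V\to\Z_p[[q]]$. This is the \emph{character map}.

Zhu's vertex operators $Y[v,x]=e^{nx}Y(v,e^x-1)$, for $v\in V_n$, come with a second grading $V=\bigoplus_kV_{[k]}$. A primary vector in $V_k$ lies in $V_{[k]}$. The next result is from \cite{Z} (see also \cite{DM}).

\begin{thm}\label{zhu}
If $V$ is holomorphic and $C_2$-cofinite, then $c\in8\Z$, and for $v\in V_{[k]}$ the series $f_V(v)$ is a holomorphic modular form of weight $k+c/2$ for $SL_2(\Z)$.
\end{thm}

Serre's ring $M_p$ is the closure of $\Q_p[E_4,E_6]$ in $\Z_p[[q]][\frac1p]$ for the supremum norm on coefficients. It contains the $p$-adic modular forms of all weights, and it contains $E_2$ \cite{S}. We write $a_n(g)$ for the coefficient of $q^n$ in $g$, and we put $G=\Z_p^\times/\{\pm1\}$.

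A \emph{trivialized curve} over a $p$-adically complete $\Z_p$-algebra is a Weierstrass cubic, possibly with singular fibres, together with an isomorphism of its formal group with $\widehat{\mathbb G}_m$. The Tate curve with its multiplicative parameter is a trivialized curve over $\Z_p[[q]]$. The following theorem is due to Katz \cite{K1,K2}. For level one at the primes $2$ and $3$, see also \cite{Be,Lau}.

\begin{thm}\label{katz}
The functor of isomorphism classes of trivialized curves is represented by a flat, $p$-adically complete $\Z_p$-algebra $\K$, with the following properties.

(1) Evaluation at the Tate curve gives injections $\K\to\Z_p[[q]]$ and $\K/p\K\to\F_p[[q]]$. The image of the first is $M_p\cap\Z_p[[q]]$.

(2) The group $G$ acts on $\K$ by changing the trivialization. If $g$ is a modular form of weight $k$, then $[\lambda]g=\lambda^kg$.

(3) The map $\rho$ given by $\rho(g)(\lambda)=a_0([\lambda]g)$ induces an isomorphism $\K/\Delta\K\cong\Cont(G,\Z_p)$.
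\end{thm}

Part (3) expresses that $\Delta=0$ defines the cusp, and that the trivializations of the nodal cubic, up to its automorphism $-1$, are indexed by $G$. We regard $\K$ as a subring of $\Z_p[[q]]$ and $\overline\K=\K/p\K$ as a subring of $\F_p[[q]]$.

\begin{lem}\label{nak}
Let $A$ be a $p$-adically complete $\Z_p$-module and let $f:A\to\Z_p[[q]]$ be $\Z_p$-linear. Suppose that $\Sigma\subset\K$ spans $\overline\K$, and that $p^e\Sigma\subset f(A)$. Then $p^e\K\subset f(A)$.
\end{lem}

\begin{proof}
Any $g\in\K$ can be written as $\sum_{n\ge0}p^ng_n$ with each $g_n$ in the $\Z$-span of $\Sigma$. If $f(v_n)=p^eg_n$, then $f(\sum p^nv_n)=p^eg$.
\end{proof}

We also use Mahler's theorem. For $b\in\Z_p$, every continuous function $g:\Z_p\to\Z_p$ has a unique expansion $g(x)=\sum_{j\ge0}g_j\binom{b-x}{j}$ with $g_j\in\Z_p$ tending to $0$.

\section{Products of Eisenstein series}

In this section we find a spanning set of $\overline\K$ consisting of products with no repeated factor, or with one extra factor if $p=2$.

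For $n\ge1$ put $\mu_n=q^n/(1-q^n)$. For an odd continuous function $\varphi:\Z_p\to\Z_p$ set
$$e(\varphi)=\sum_{n\ge1}\varphi(n)\mu_n .$$
Such a $\varphi$ is a uniform limit of odd polynomials over $\Q_p$, and $e(x^{k-1})\in\Q+\Q E_k$ for even $k\ge2$. Hence $e(\varphi)\in M_p\cap\Z_p[[q]]=\K$.

By a \emph{class} of level $\ell$ we mean a coset $U=b+p^\ell\Z_p$ which does not contain $0$. It is a \emph{unit class} if $U\subset\Z_p^\times$. Write $1_U$ for its characteristic function, and set
$$s(U)=e(1_U-1_{-U})=\sum_{n\in U\cap\Z}\sgn(n)\mu_{|n|}.$$
Then $s(-U)=-s(U)$, and $s$ is additive when a class is divided into classes of higher level. Since $g(q)^p\equiv g(q^p)$ modulo $p$, we also have
\begin{equation}\label{frob}
s(U)^p\equiv s(pU)\pmod p .
\end{equation}

Let $\cE_j\subset\overline\K$ be the span of the $s(U)$ with $U\subset p^j\Z_p^\times$. An odd continuous function $\varphi$ is locally constant modulo $p$, and it vanishes modulo $p$ near $0$. So the reduction of $e(\varphi)$ lies in the sum of those $\cE_j$ for which $p^j\Z_p^\times$ meets the support of $\varphi$.

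\begin{lem}\label{gen}
The $\F_p$-algebra $\overline\K$ is generated by $\cE_0$.
\end{lem}

\begin{proof}
Let $B$ be the subalgebra generated by $\cE_0$. By (\ref{frob}) it contains every $\cE_j$, and hence the reduction of every $e(\varphi)$.

The Tate curve has the equation $Y^2+XY=X^3-5e(x^3)X-e\big(\frac{5x^3+7x^5}{12}\big)$. It is parametrized by
\begin{align*}
X&=\frac{u}{(1-u)^2}+\sum_{n\ge1}n\,(u^n+u^{-n}-2)\,\mu_n,\\
Y&=\frac{u^2}{(1-u)^3}+\sum_{n\ge1}\Big(\binom n2u^n-\binom{-n}2u^{-n}+n\Big)\mu_n
\end{align*}
(see \cite[Chapter V]{Si}). Put $u=1+t$. In both sums, the coefficient of $t^j\mu_n$ is an odd integer-valued polynomial in $n$. So modulo $p$ the equation of the curve is defined over $B$, and $X\in t^{-2}(1+tB[[t]])$, $Y\in-t^{-3}(1+tB[[t]])$.

The trivialization of the formal group is given by the series $-X/Y\in t+t^2B[[t]]$. Thus the trivialized Tate curve over $\F_p[[q]]$ comes from a trivialized curve over $B$. By Theorem \ref{katz}, the $q$-expansion map $\overline\K\to\F_p[[q]]$ factors through $B$.
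\end{proof}

\begin{lem}\label{three}
Let $U_1,U_2,U_3$ be classes of the same level $\ell$ with $U_3=-(U_1+U_2)$. Then
$$s(U_1)s(U_2)+s(U_2)s(U_3)+s(U_3)s(U_1)=e(\varphi)$$
for an odd continuous function $\varphi:\Z_p\to\Z_p$ supported on the union of the sets $\pm U_i$.
\end{lem}

\begin{proof}
Put $m_n=\sgn(n)\mu_{|n|}$. Consider the triples of integers $(n_1,n_2,n_3)\in U_1\times U_2\times U_3$ with sum $0$. Any two entries determine the third, so the left side is the sum over these triples of
$$m_{n_1}m_{n_2}+m_{n_2}m_{n_3}+m_{n_3}m_{n_1}.$$
No entry is $0$. One entry has a sign different from the other two, and it has the largest absolute value. The identity
$$\mu_m\mu_n-\mu_{m+n}(\mu_m+\mu_n)=\mu_{m+n}\qquad(m,n\ge1)$$
shows that the triple contributes $\mu_{\max|n_i|}$.

We count the triples in which $n_3$ is the largest entry in absolute value. Choose integers $0<b_1,b_2<p^\ell$ in $U_1,U_2$. Define $\kappa(x)=1+(x-b_1-b_2)/p^\ell$ for $x\in-U_3$, and $\kappa(x)=0$ otherwise. This is a continuous function $\Z_p\to\Z_p$. For $n\ge1$, there are $\kappa(n)$ triples with $n_3=-n$ and $n_1,n_2>0$, and there are $-\kappa(-n)$ triples with $n_3=n$ and $n_1,n_2<0$. So these triples contribute $e(\kappa(x)-\kappa(-x))$. The triples in which $n_1$ or $n_2$ is the largest are counted in the same way.
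\end{proof}

Call the classes $U_1,\dots,U_k$ \emph{separated} if the $2k$ sets $U_1,-U_1,\dots,U_k,-U_k$ are pairwise disjoint. Let $\cS_k\subset\overline\K$ be spanned by the products $s(U_1)\cdots s(U_j)$ with $0\le j\le k$ and with $U_1,\dots,U_j$ separated unit classes. Put $\cS=\bigcup_k\cS_k$. A product of subspaces will mean the span of the products of their elements.

\begin{thm}\label{straight}
(1) If $p$ is odd, then $\overline\K=\cS$.

(2) If $p=2$, then $\overline\K=\cS+\cE_1\cS$.
\end{thm}

\begin{proof}
By Lemma \ref{gen}, it is enough to show that the right side is stable under multiplication by $\cE_0$. Below, $m=s(U_1)\cdots s(U_k)$ is a product over separated unit classes and $W$ is a unit class. By additivity we may assume that all classes under consideration have the same level $\ell$, and that $\ell$ is as large as we wish. We say that $W$ is \emph{occupied} if it is one of the $\pm U_i$. In that case $m=s(W)m'$ with $m'\in\cS_{k-1}$. Otherwise $s(W)m\in\cS_{k+1}$.

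(1) We prove $\cE_0\cS_k\subset\cS_{k+1}$ by induction on $k$, the case $k=0$ being clear. Lemma \ref{three} for the classes $W,W,-2W$ gives
$$s(W)^2-2s(2W)s(W)\in\cE_0 .$$
Suppose that $W$ is occupied. Multiplying by $m'$ and using the induction hypothesis, we get
$$s(W)m\equiv2s(2W)m\pmod{\cS_k}.$$
We repeat this step as long as the new class is occupied. For large $\ell$ the classes $W,2W,\dots,2^kW$ are distinct up to sign, so one of them is not occupied. Hence $s(W)m\in\cS_{k+1}$.

(2) Put $\cT=\cS+\cE_1\cS$. If $W$ is occupied, then (\ref{frob}) gives $s(W)m=s(2W)m'\in\cE_1\cS$. Therefore
\begin{equation}\label{first}
\cE_0\cS\subset\cT .
\end{equation}

It remains to prove $\cE_0\cE_1\cS_k\subset\cT$, and we use induction on $k$. Consider $s(W)s(U)m$, where $U\subset2\Z_2^\times$ is a class. If $W$ is not occupied, this lies in $\cE_1\cS$. This covers the case $k=0$.

Suppose that $W$ is occupied, and put $W'=W+U$, which is a unit class. By Lemma \ref{three},
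$$s(W)s(U)-s(W')s(U)-s(W)s(W')\in\cE_0+\cE_1 .$$
Multiply by $m$. We have $(\cE_0+\cE_1)m\subset\cT$ by (\ref{first}). Also
$$s(W)s(W')m=s(W')s(2W)m'\in\cE_0\cE_1\cS_{k-1}\subset\cT$$
by (\ref{frob}) and the induction hypothesis. Hence
$$s(W)s(U)m\equiv s(W+U)s(U)m\pmod{\cT}.$$
For large $\ell$, the $2k+1$ classes obtained from $W$ by adding $U$ at most $2k$ times are distinct, so one of them is not occupied. Repeating the step gives $s(W)s(U)m\in\cT$.
\end{proof}

\section{Clifford algebras and trace functions}

In this section $p$ is odd. We recall the free fermion and its $\D$-form from \cite{FFR,DLR}, and we compute traces on its twisted module.

The Clifford algebra with generators $a(n)$, $n\in\Z+\ha$, and relations $a(m)a(n)+a(n)a(m)=\delta_{m+n,0}$ acts on
$$F=\textstyle\bigwedge[a(-\ha),a(-\frac32),\dots].$$
This is a vertex operator superalgebra generated by $a=a(-\ha)\1$, with $Y(a,z)=a(z)=\sum_n a(n)z^{-n-1/2}$. Its even and odd parts are $F_{\bar0}\cong L(\ha,0)$ and $F_{\bar1}\cong L(\ha,\ha)$. The monomials span a $\D$-form $F_\D$.

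The Clifford algebra with generators $a(n)$, $n\in\Z$, and the same relations acts on
$$N=\textstyle\bigwedge[a(-1),a(-2),\dots],$$
where $a(0)$ multiplies a monomial of length $j$ by $(-1)^j/\sqrt2$. This is a twisted $F$-module, and $N\cong L(\ha,\se)$ as an $F_{\bar0}$-module. The vertex operators of $F_{\bar1}$ on $N$ form a nonzero intertwining operator of type $\binom{L(1/2,1/16)}{L(1/2,1/2)\ L(1/2,1/16)}$.

Let $\no{a(n_1)\cdots a(n_k)}$ be the expression which is alternating in the indices and equals the ordinary product when $n_1<\dots<n_k$. Let $\bar Y(u,z)$ be the operator on $N$ obtained from a monomial $u$ by replacing each $a(-j-\ha)$ with $\frac1{j!}\partial_z^ja(z)$ and taking the normally ordered product. The twisted vertex operators are
$$Y(u,z)=\bar Y(e^{\Theta(z)}u,z),\qquad
\Theta(z)=\sum_{0\le i<j}c_{ij}\,a(j+\tfrac12)a(i+\tfrac12)z^{-i-j-1}$$
(see \cite{FFR}). Here the $c_{ij}$ are the coefficients of the difference between the twisted and untwisted two-point functions:
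$$\sum_{i,j\ge0}c_{ij}s^it^j=\frac1{s-t}\left(\frac{2+s+t}{2\sqrt{(1+s)(1+t)}}-1\right).$$
The bracket lies in $\D[[s,t]]$ and vanishes at $s=t$, so $c_{ij}\in\D$. The summands of $\Theta(1)$ commute and have square zero. Hence $e^{\Theta(1)}$ is an automorphism of the $\D$-module $F_\D$ which preserves parity.

For a function $g(x)=\sum_jg_j\binom{-x-1/2}{j}$, put $a\tf g=\sum_jg_j\,a(-j-\ha)$. By Mahler's theorem this is an operator on $\widehat F$ for every continuous $g:\Z_p\to\Z_p$. For polynomials $g_1,\dots,g_k$ we have
\begin{equation}\label{test}
\bar Y(a\tf{g_1}\cdots a\tf{g_k}\1,1)=\sum_{n_1,\dots,n_k\in\Z}g_1(n_1)\cdots g_k(n_k)\no{a(n_1)\cdots a(n_k)} .
\end{equation}

For $u\in F_{\bar1}$, let $o(u)$ be the degree-preserving part of $Y(u,1)$ on $N$. Then $o(a)=a(0)$ and $\tr_Na(0)q^{L(0)-1/48}=\eta/\sqrt2$. Define
$$P(u)=\frac{\tr_No(u)q^{L(0)}}{\tr_Na(0)q^{L(0)}} .$$

A normally ordered monomial of odd length has a nonzero diagonal entry in the monomial basis of $N$ only if it equals $\pm a(0)\prod_ia(-n_i)a(n_i)$ for distinct positive integers $n_i$. The operator $a(-n)a(n)$ is the projection onto the monomials containing $a(-n)$, so
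\begin{equation}\label{diag}
\tr_N\,a(0)\prod_ia(-n_i)a(n_i)\,q^{L(0)}=\prod_i(-\mu_{n_i})\cdot\tr_Na(0)q^{L(0)} .
\end{equation}
In particular $P$ maps the odd part of $F_\D$ into $\D[[q]]$, and it extends to $P:\widehat F_{\bar1}\to\Z_p[[q]]$. The formula for $P$ given by (\ref{test}) and (\ref{diag}) remains valid for continuous $g_i$, by continuity.

\begin{thm}\label{ferm}
If $p$ is odd, then $P(\widehat F_{\bar1})\supset\K$.
\end{thm}

\begin{proof}
Let $U_1,\dots,U_k$ be separated unit classes, and put
$$u=e^{-\Theta(1)}\,a\tf{1_{p\Z_p}}\prod_{i=1}^k\big(a\tf{1_{-U_i}}a\tf{1_{U_i}}\big)\1\in\widehat F_{\bar1}.$$
Consider a term of (\ref{test}) which contributes to the trace. One of its indices is $0$, and the others occur in opposite pairs. The supports of our functions are disjoint. So the first index is $0$, and the indices in the $i$-th bracket are $-n_i,n_i$ with $n_i\in U_i$. The numbers $|n_i|$ are distinct.

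Since $\no{a(-n)a(n)}=\sgn(n)a(-|n|)a(|n|)$, formula (\ref{diag}) gives
$$P(u)=(-1)^ks(U_1)\cdots s(U_k).$$
The theorem now follows from Theorem \ref{straight}(1) and Lemma \ref{nak}.
\end{proof}

\section{The $p$-adic Heisenberg vertex operator algebra}

In this section $p$ is any prime. Let $S=\C[h(-1),h(-2),\dots]$ be the Heisenberg vertex operator algebra, with $[h(m),h(n)]=m\delta_{m+n,0}$ and $h(0)=0$. We use the form $S_\Z=\Z[h(-1),h(-2),\dots]$. Then $\widehat S[\frac1p]$ is the $p$-adic Heisenberg vertex operator algebra of \cite{FM}.

For $v\in S_\Z$ the series $f_S(v)$ lies in $\Q[E_2,E_4,E_6]$ by \cite{DMN,MT}, and it has integral coefficients. Hence $f_S(\widehat S)\subset\K$.

\begin{thm}\label{heis}
(1) If $p$ is odd, then $f_S(\widehat S)=\K$.

(2) If $p=2$, then $2\K\subset f_S(\widehat S)\ne\K$.

In particular, the character map $f_S:\widehat S[\frac1p]\to M_p$ is surjective for every prime $p$.
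\end{thm}

\begin{proof}
For a continuous function $g(x)=\sum_jg_j\binom{-x-1}{j}$ with values in $\Z_p$, put $h\tf g=\sum_jg_j\,h(-j-1)$. This is an operator on $\widehat S$. As in (\ref{test}),
$$o(h\tf{g_1}\cdots h\tf{g_k}\1)=\sum_{n_1+\dots+n_k=0}g_1(n_1)\cdots g_k(n_k)\no{h(n_1)\cdots h(n_k)} .$$
A normally ordered monomial has a nonzero diagonal entry only if each $n$ occurs among its indices as often as $-n$. For distinct positive integers $n_i$ we have
$$\eta\,\tr_S\prod_ih(-n_i)h(n_i)\,q^{L(0)-1/24}=\prod_in_i\mu_{n_i}.$$

Let $U_1,\dots,U_k$ be separated classes with $U_i\subset p^{e_i}\Z_p^\times$. The function $g_i(x)=p^{e_i}1_{U_i}(x)/x$ is continuous and takes values in $\Z_p$. Put
$$v=\prod_{i=1}^k\big(h\tf{1_{-U_i}}h\tf{g_i}\big)\1\in\widehat S .$$
The supports of the $2k$ functions are disjoint. So a term contributes to the trace only if the indices in the $i$-th bracket are $-n_i,n_i$ with $n_i\in U_i$. Thus
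\begin{equation}\label{bos}
f_S(v)=\prod_{i=1}^k\ \sum_{n\in U_i\cap\Z}\frac{p^{e_i}}{n}\,|n|\,\mu_{|n|}=p^{e_1+\dots+e_k}s(U_1)\cdots s(U_k).
\end{equation}

For odd $p$, take all $e_i=0$. Then (1) follows from Theorem \ref{straight}(1) and Lemma \ref{nak}.

For $p=2$, Theorem \ref{straight}(2) shows that $\overline\K$ is spanned by products over separated classes with $e_1+\dots+e_k\le1$. By (\ref{bos}), twice any such product lies in $f_S(\widehat S)$. Lemma \ref{nak} gives $2\K\subset f_S(\widehat S)$.

Finally, the normally ordered monomials with nonzero trace on $S_2$ are $1$, $h(-1)h(1)$, $h(-1)^2h(1)^2$ and $h(-2)h(2)$. Each has trace $2$. So for $v\in\widehat S$, the coefficient of $q^2$ in $f_S(v)/\prod_n(1-q^n)$ is even. Since $\Delta/\prod_n(1-q^n)=q-23q^2+\cdots$, we conclude that $\Delta\notin f_S(\widehat S)$ when $p=2$.
\end{proof}

A continuous surjection of Banach spaces over $\Q_p$ has a continuous linear section. So every continuous family in $M_p$ is the family of characters of a continuous family of vectors in $\widehat S[\frac1p]$.

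\section{Framed vertex operator algebras}

From now on $p$ is odd. Let $V$ be a holomorphic framed vertex operator algebra with a frame $T_r=L(\ha,0)^{\otimes r}$, where $r=2c$. Let $C,D\subset\Z_2^r$ be its structure codes, and write $|d|$ for the weight of a word $d$. We need the following facts from \cite{DGH,M,LY,DLR}.

\begin{itemize}
\item[(F1)] $V$ is rational and $C_2$-cofinite, and $V=\bigoplus_{d\in D}V^d$. Here $V^d$ is the sum of the $T_r$-submodules $\bigotimes_iL(\ha,h_i)$ for which $h_i=\se$ exactly when $i\in\supp d$. The code $D$ contains $(1,\dots,1)$, its weights are divisible by $8$, and $D\subset C=D^\perp$.

\item[(F2)] $V^0$ is the code vertex operator algebra $M_C=\bigoplus_{\alpha\in C}F_{\alpha_1}\otimes\dots\otimes F_{\alpha_r}\subset F^{\otimes r}$. We denote the $r$ fermions by $a_1,\dots,a_r$.

\item[(F3)] Each $V^d$ is an irreducible $M_C$-module. It embeds in the twisted Fock space $F(d)$, in which $a_i$ has integral modes for $i\in\supp d$ and half-integral modes otherwise, and whose lowest weight space is the Clifford algebra of the zero modes. The multiplicity of each irreducible $T_r$-submodule of $V^d$ is a power of $2$ \cite[Section 10]{DLR}.

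\item[(F4)] $V$ has a $\D$-form containing $M_C\cap F_\D^{\otimes r}$ \cite[Section 13]{DLR}.
\end{itemize}

Fix any $\D$-form as in (F4), and let $\widehat V$ be its completion. Theorems \ref{zhu} and \ref{katz} give $f_V(\widehat V)\subset\K$. For $\alpha\in C$ put
$$v_\alpha=\prod_{i\in\supp\alpha}a_i(-\tfrac12)\,\1 ,$$
with the factors in increasing order. This is a primary vector of weight $|\alpha|/2$ in the $\D$-form.

\begin{lem}\label{ideal}
If $0\ne\alpha\in C$, then $f_V(\widehat V)\supset f_V(v_\alpha)\K$.
\end{lem}

\begin{proof}
We may number the frame so that $1\in\supp\alpha$. Then $v_\alpha=a\otimes w$ with $w\in F^{\otimes(r-1)}$, and $u\otimes w$ lies in the $\D$-form for every odd $u\in F_\D$.

Decompose $V$ into irreducible $T_r$-modules, and let $M=\bigotimes_iL(\ha,h_i)$ be one of the summands. Restrict the vertex operators of $\bigotimes_iF_{\alpha_i}$ to $M$ and project back to $M$. This gives an intertwining operator for $T_r$. The fusion rules of $L(\ha,0)$ are $0$ or $1$, so this operator is a multiple of a tensor product of intertwining operators for the $r$ factors \cite{DMZ}. It vanishes unless $h_i=\se$ for all $i\in\supp\alpha$.

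If it does not vanish, its first factor can be taken to be the action of $F_{\bar1}$ on $N$. So the contribution of $M$ to $Z_V(u\otimes w)$ is $\tr_No(u)q^{L(0)}$ times a series which does not depend on $u$. Summing over $M$ and comparing with the case $u=a$, we obtain
$$f_V(u\otimes w)=P(u)f_V(v_\alpha).$$
By continuity this holds for all $u\in\widehat F_{\bar1}$. Now apply Theorem \ref{ferm}.
\end{proof}

\begin{lem}\label{lead}
Let $0\ne d\in D$, and suppose that $V^d$ has a nonzero vector of weight $|d|/16$. Then $f_V(v_d)$ is a modular form of weight $(|d|+c)/2$, and
$$f_V(v_d)=\pm2^jq^{|d|/16}+\text{higher terms}$$
for some $j\in\Z$.
\end{lem}

\begin{proof}
The weight is given by Theorem \ref{zhu}. By the previous proof, $V^{d'}$ contributes to $Z_V(v_d)$ only if $\supp d'\supset\supp d$. All weights of $V^{d'}$ are at least $|d'|/16$. So it is enough to show that the trace of $o(v_d)$ on the weight $|d|/16$ subspace $\Omega$ of $V^d$ is $\pm2^j$. By (F3), $\dim\Omega$ is a power of $2$.

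On the lowest weight space of $F(d)$, the operator $o(v_d)$ acts as $z=\prod_{i\in\supp d}a_i(0)$. Since $8$ divides $|d|$, we have $z^2=2^{-|d|}$. Let $\theta$ be the involution of $F(d)$ which fixes the lowest weight space, anticommutes with $a_i(n)$ for $i\in\supp d$ and $n\ne0$, and commutes with the other generators.

Then $z\theta$ anticommutes with all modes of $a_i$ for $i\in\supp d$, and it commutes with all modes of the other fermions. Every word of $C$ meets $\supp d$ in an even number of places, so $z\theta$ commutes with $M_C$. The irreducible module $V^d$ therefore embeds in one of the two eigenspaces of $z\theta$. Hence $o(v_d)$ acts on $\Omega$ as one of the scalars $\pm2^{-|d|/2}$.
\end{proof}

The next lemma controls the constant terms. We use the following facts on $p$-adic zeta functions (see \cite{La}). For $\lambda\in\Z_p^\times$ there is a $\Z_p$-valued Bernoulli measure $\beta_\lambda$ on $\Z_p$ with
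$$\int x^{k-1}\,d\beta_\lambda=(1-\lambda^k)\frac{B_k}{k}\qquad(k\ge2).$$
There is also a pseudomeasure $\zeta$ on $G$ such that, for $\psi\in\Cont(G,\Z_p)$,
$$\int_{\Z_p^\times}\psi(x)x^{-1}\,d\beta_\lambda=\int_G\psi\,d\big((1-[\lambda])\zeta\big).$$
Let $\gamma$ be a topological generator of $G$, and put $\zeta_\gamma=(1-[\gamma])\zeta\in\Z_p[[G]]$. The ring $\F_p[[G]]$ is a product of $(p-1)/2$ copies of $\F_p[[t]]$. The theorem of Ferrero and Washington \cite{FW} says that the image of $\zeta_\gamma$ in each factor is nonzero.

\begin{lem}\label{cusp}
The map $\rho\circ f_V:\widehat V\to\Cont(G,\Z_p)$ is surjective.
\end{lem}

\begin{proof}
Put $\sigma(v)(\lambda)=\lambda^{-c/2}\rho(f_V(v))(\lambda)$. It is enough to prove that $\sigma$ is surjective modulo $p$. Let $\epsilon(v)$ be the coefficient of $\1$ in $v$, so that $a_0(f_V(v))=\epsilon(v)$. By Theorem \ref{zhu}, $\sigma(v)(\lambda)=\lambda^k\epsilon(v)$ for $v\in V_{[k]}$. In particular $\sigma(\1)=1$.

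We work in the first factor $F_{\bar0}$ of $T_r$ and write $a$ for $a_1$. We have $e^{-xy}=e^{y/2}\sum_j\binom{-x-1/2}{j}(e^y-1)^j$, and therefore
$$Y[a,y]a=\frac{e^{y/2}}{e^y-1}\,\1+a\tf{e^{-xy}}a$$
as formal series in $y$. For even $k\ge2$, the coefficient of $y^{k-1}$ on the left lies in $V_{[k]}$. Hence
$$a\tf{x^{k-1}}a-\frac{B_k(\ha)}{k}\,\1\in V_{[k]},$$
where $B_k(\ha)=(2^{1-k}-1)B_k$. Since $\epsilon(a\tf{x^{k-1}}a)=0$, it follows that
$$\sigma(a\tf{x^{k-1}}a)(\lambda)=(1-\lambda^k)(2^{1-k}-1)\frac{B_k}{k}.$$
By linearity and continuity, every odd continuous $\varphi:\Z_p\to\Z_p$ satisfies
$$\sigma(a\tf\varphi a)(\lambda)=\int\big(\varphi(x/2)-\varphi(x)\big)\,d\beta_\lambda .$$
Given $\psi\in\Cont(G,\Z_p)$, take $\varphi(x)=\psi(x)/x$ on $\Z_p^\times$ and $\varphi=0$ on $p\Z_p$. Then
\begin{equation}\label{zeta}
\sigma(a\tf\varphi a)(\lambda)=\int_G\psi\,d\big((2[\tfrac12]-1)(1-[\lambda])\zeta\big).
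\end{equation}

The linear dual of $\Cont(G,\F_p)$ is $\F_p[[G]]$. Suppose that $\nu\in\F_p[[G]]$ annihilates the image of $\sigma$. Since $\sigma(\1)=1$, the total mass of $\nu$ is $0$, and so $\nu=(1-[\gamma])\nu'$ for some $\nu'$. Integrating (\ref{zeta}) against $\nu$ for all $\psi$, we get
$$(2[\tfrac12]-1)\,\zeta_\gamma\,\nu'=0\quad\text{in }\F_p[[G]].$$
The image of $2[\ha]-1$ in a factor $\F_p[[t]]$ has the form $b(1+t)^s-1$ with $b\in\F_p^\times$ and $s\in\Z_p$. Here $s\ne0$, because $\ha$ is not a root of unity. So this image is nonzero. The image of $\zeta_\gamma$ is also nonzero, and hence $\nu'=0$. Thus $\nu=0$, and $\sigma$ is surjective modulo $p$.
\end{proof}

\begin{thm}\label{framed}
Let $V$ be a holomorphic framed vertex operator algebra of central charge $c>0$, and let $p$ be odd. Then
$$\Delta^{c/8}\K\subset f_V(\widehat V)\subset\K,\qquad f_V(\widehat V)+\Delta\K=\K .$$
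\end{thm}

\begin{proof}
The word $d=(1,\dots,1)$ satisfies the hypothesis of Lemma \ref{lead}. So $f_V(v_d)$ has weight $3c/2$ and leading term $\pm2^jq^{c/8}$, which forces $f_V(v_d)=\pm2^j\Delta^{c/8}$. Lemma \ref{ideal} gives the first inclusion. The last assertion follows from Lemma \ref{cusp} and Theorem \ref{katz}(3).
\end{proof}

For $c=8$ the theorem shows that the character map of the lattice vertex operator algebra $V_{E_8}$, with a $\D$-form as in (F4), has image exactly $\K$.

\section{The moonshine vertex operator algebra}

We use the frame of $V^\natural$ from \cite{M}. Its code $D\subset(\Z_2^{16})^3$ is spanned by the words $(\delta,\delta,\delta)$, with $\delta$ in the first order Reed--Muller code of length $16$, together with
$$(1^{16},0,0),\qquad(0,1^{16},0),\qquad(0,0,1^{16}).$$
Let $\widehat V^\natural$ be the completion of a $\D$-form which satisfies (F4) for this frame. The action of $G$ extends to $\Delta^{-1}\K$ by $[\lambda]\Delta^{-1}=\lambda^{-12}\Delta^{-1}$.

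\begin{thm}\label{moon}
For every odd prime $p$,
$$Z_{V^\natural}(\widehat V^\natural)=\{g\in\Delta^{-1}\K\mid a_0([\lambda]g)=0\text{ for all }\lambda\in G\}.$$
\end{thm}

\begin{proof}
Write $V=V^\natural$ and $Z=Z_V=\Delta^{-1}f_V$. If $v=\sum_kv_{[k]}$ lies in the $\D$-form, with $v_{[k]}\in V_{[k]}$, then $[\lambda]Z(v)=\sum_k\lambda^kZ(v_{[k]})$. Each $Z(v_{[k]})$ has constant term zero, since $V_1=0$. By continuity the left side is contained in the right side.

We next show that $Z(\widehat V)\supset\Delta\K$. Let $d=(1^{16},1^{16},0)\in D$. An irreducible $T_{48}$-submodule of $V^d$ has $h_i=\se$ in the first $32$ places. In the last $16$ places its weights $h_i$ form a vector $\xi/2$ with $\xi\in\{0,1\}^{16}$. The weights of $V$ are integers, so $|\xi|$ is even.

It follows that the word $(\xi,0,\xi)$ is orthogonal to $D$ and hence lies in $C$. Apply the corresponding summand of $M_C$ to our submodule. The result is nonzero because $V$ is simple, and by the fusion rules it has $h_i=0$ in the last $16$ places. Thus $V^d$ has a nonzero vector of weight $2=|d|/16$.

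By Lemma \ref{lead}, $f_V(v_d)$ has weight $28$ and leading term $\pm2^jq^2$. Hence $f_V(v_d)=\pm2^j\Delta^2E_4$. Lemma \ref{ideal} and Theorem \ref{framed} now give
$$f_V(\widehat V)\supset\Delta^2E_4\K+\Delta^3\K .$$
The function $\rho(E_4)(\lambda)=\lambda^4$ is a unit of $\Cont(G,\Z_p)$, so $E_4\K+\Delta\K=\K$. Therefore $f_V(\widehat V)\supset\Delta^2\K$, that is, $Z(\widehat V)\supset\Delta\K$.

Finally let $g$ belong to the right side. By Lemma \ref{cusp} there is $v\in\widehat V$ with $\rho(f_V(v))=\rho(\Delta g)$. Theorem \ref{katz}(3) shows that $g'=g-Z(v)$ lies in $\K$. We have $a_0([\lambda]g')=0$ for all $\lambda$, so the same theorem gives $g'\in\Delta\K\subset Z(\widehat V)$. Hence $g\in Z(\widehat V)$.
\end{proof}

\begin{cor}
Let $p$ be odd. Every $p$-adic modular form in the sense of Serre, of any weight, with coefficients in $\Z_p$ and constant term zero, equals $Z_{V^\natural}(v)$ for some $v\in\widehat V^\natural$.
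\end{cor}

\begin{proof}
Such a form lies in $\K$ and is an eigenvector of every $[\lambda]$. So it satisfies the condition in Theorem \ref{moon}.
\end{proof}

Forms on $\Gamma_0(p)$ with rational coefficients are $p$-adic modular forms \cite{S}. For example, the weight two newform $\eta(\tau)^2\eta(11\tau)^2$ is the trace function of a vector in the $11$-adic completion of $V^\natural$.

We expect Theorem \ref{moon} to hold at $p=2$, up to a bounded power of $2$, for the self-dual integral form of $V^\natural$ constructed in \cite{C}. Our proof does not reach this case, because the forms given by Clifford algebras require $\ha$. It would also be interesting to find the exact image in Theorem \ref{framed} for every holomorphic framed vertex operator algebra.

\begin{thebibliography}{DMN}

\bibitem[BF]{BF} D. Barake and C. Franc, Characters in $p$-adic vertex operator algebras, arXiv preprint.

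\bibitem[Be]{Be} M. Behrens, The construction of tmf, in: \emph{Topological Modular Forms}, Math. Surveys Monogr. 201, Amer. Math. Soc., 2014.

\bibitem[Bl]{Bl} S. Bloch, Zeta values and differential operators on the circle, \emph{J. Algebra} 182 (1996).

\bibitem[BR]{BR} R. Borcherds and A. Ryba, Modular moonshine II, \emph{Duke Math. J.} 83 (1996).

\bibitem[BG]{BG} L. Borisov and P. Gunnells, Toric modular forms and nonvanishing of $L$-functions, \emph{J. Reine Angew. Math.} 539 (2001).

\bibitem[C]{C} S. Carnahan, A self-dual integral form of the moonshine module, \emph{SIGMA} 15 (2019).

\bibitem[DGH]{DGH} C. Dong, R. Griess and G. H\"ohn, Framed vertex operator algebras, codes and the moonshine module, \emph{Comm. Math. Phys.} 193 (1998).

\bibitem[DLR]{DLR} C. Dong, C. H. Lam and L. Ren, Clifford algebras, modular Virasoro vertex operator algebras and $\Z[\ha]$-forms, arXiv preprint, 2017.

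\bibitem[DM]{DM} C. Dong and G. Mason, Monstrous moonshine of higher weight, \emph{Acta Math.} 185 (2000).

\bibitem[DMN]{DMN} C. Dong, G. Mason and K. Nagatomo, Quasi-modular forms and trace functions associated to free boson and lattice vertex operator algebras, \emph{Int. Math. Res. Not.} (2001).

\bibitem[DMZ]{DMZ} C. Dong, G. Mason and Y. Zhu, Discrete series of the Virasoro algebra and the moonshine module, \emph{Proc. Sympos. Pure Math.} 56, Part 2 (1994).

\bibitem[DR]{DR} C. Dong and L. Ren, Vertex operator algebras associated to the Virasoro algebra over an arbitrary field, arXiv:1308.0087.

\bibitem[FFR]{FFR} A. Feingold, I. Frenkel and J. Ries, \emph{Spinor Construction of Vertex Operator Algebras, Triality, and $E_8^{(1)}$}, Contemp. Math. 121, Amer. Math. Soc., 1991.

\bibitem[FW]{FW} B. Ferrero and L. Washington, The Iwasawa invariant $\mu_p$ vanishes for abelian number fields, \emph{Ann. of Math.} 109 (1979).

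\bibitem[FM]{FM} C. Franc and G. Mason, $p$-adic vertex operator algebras, \emph{Res. Number Theory} 9 (2023).

\bibitem[GL]{GL} R. Griess and C. H. Lam, Lattice vertex algebras over a field of positive characteristic: degenerate cases, arXiv:2607.28933.

\bibitem[G]{G} C. Griffin, Modular Zhu algebra theory and Virasoro vertex algebras, arXiv:2607.05584.

\bibitem[K1]{K1} N. Katz, Higher congruences between modular forms, \emph{Ann. of Math.} 101 (1975).

\bibitem[K2]{K2} N. Katz, $p$-adic $L$-functions via moduli of elliptic curves, \emph{Proc. Sympos. Pure Math.} 29 (1975).

\bibitem[KM]{KM} K. Khuri-Makdisi, Moduli interpretation of Eisenstein series, \emph{Int. J. Number Theory} 8 (2012).

\bibitem[LY]{LY} C. H. Lam and H. Yamauchi, On the structure of framed vertex operator algebras and their pointwise frame stabilizers, \emph{Comm. Math. Phys.} 277 (2008).

\bibitem[La]{La} S. Lang, \emph{Cyclotomic Fields I and II}, Springer, 1990.

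\bibitem[Lau]{Lau} G. Laures, $K(1)$-local topological modular forms, \emph{Invent. Math.} 157 (2004).

\bibitem[MT]{MT} G. Mason and M. Tuite, Torus chiral $n$-point functions for free boson and lattice vertex operator algebras, \emph{Comm. Math. Phys.} 235 (2003).

\bibitem[M]{M} M. Miyamoto, A new construction of the moonshine vertex operator algebra over the real number field, \emph{Ann. of Math.} 159 (2004).

\bibitem[S]{S} J.-P. Serre, Formes modulaires et fonctions z\^eta $p$-adiques, in: Lecture Notes in Math. 350, Springer, 1973.

\bibitem[Si]{Si} J. Silverman, \emph{Advanced Topics in the Arithmetic of Elliptic Curves}, Springer, 1994.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} 9 (1996).

\end{thebibliography}

\end{document}
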